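\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation}{Notation}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\sgn}{\mathrm{sgn}}
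\newcommand{\RG}{R\Gamma}

\begin{document}

\title{Periodic cyclic homology is not a crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F30, 14F40, 19D55}
\keywords{cyclic homology, crystalline cohomology, divided powers, prismatic cohomology, chessboard complexes}

\begin{abstract}
De Rham cohomology is invariant under divided power thickenings of the base, and crystalline cohomology rests on this fact. For periodic cyclic homology, such an invariance was proved by Petrov--Vologodsky and Mao for the thickening $\Z_p\to\Fp$, and by Petrov--Vologodsky for the divided power algebra on one variable.

We show that it fails for general divided power thickenings, at every prime $p$. There is a smooth projective scheme over a finite local $\Fp$-algebra, whose maximal ideal has nilpotent divided powers, with periodic cyclic homology strictly smaller than that of the constant deformation of its special fiber. The invariance also fails for finite free associative algebras over a $p$-torsion-free base. Hence neither crystalline nor prismatic cohomology over a general base extends to DG-categories compatibly with the de Rham comparison. We also show that a noncommutative crystalline cohomology does exist for ideals $(p,I)$ with $I^p=0$.
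\end{abstract}

\maketitle

\section{Introduction}

In this article we answer, in the negative, the question whether the noncommutative crystalline--de Rham comparison of \cite{PV,Mao} extends from $\Z_p$ to an arbitrary divided power base. We first recall the commutative picture.

Let $A$ be a ring in which $p$ is nilpotent, and $I\subseteq A$ an ideal with divided powers, or \emph{PD-ideal}. By Grothendieck and Berthelot, the de Rham cohomology of a smooth $A$-scheme $X$ depends only on $X\otimes_AA/I$: it is the crystalline cohomology of this reduction relative to $A$ \cite[\S7]{BO}. The simplest case is the \emph{Poincar\'e lemma}. If $A$ is an Artinian local $k$-algebra with residue field $k$ whose maximal ideal has divided powers, and $X_0$ is the special fiber of $X$, then
\[ H^*_{\dR}(X/A)\cong H^*_{\dR}(X_0/k)\otimes_kA. \]

The noncommutative counterpart of de Rham cohomology is periodic cyclic homology. In characteristic $0$, it is invariant under nilpotent thickenings \cite{Goo} and carries a Gauss--Manin connection \cite{Get}. Integrally, Petrov--Vologodsky proved the Poincar\'e lemma for DG-algebras over the truncations of the divided power algebra on one variable \cite[Thm~2]{PV}. They deduced that, for $k$ perfect of odd characteristic $p$, the $p$-completed periodic cyclic homology of a DG-category over $W(k)$ depends only on its special fiber. This was refined in \cite{DR}; other constructions over $W(k)$ are reviewed in \cite{Tsy}. In \cite{Mao}, Mao gave an equivariant description of Kaledin's polynomial periodic cyclic homology $\HP^{\poly}$ \cite{Kal}, which corresponds to derived de Rham cohomology without Hodge-completion, and proved its invariance under $\Z_p\to\Fp$ for all primes.

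Petrov--Vologodsky point out after their Theorem~2 that the commutative statement holds for every split PD-nilpotent thickening, whereas the lemma behind their proof does not. We show that the statement itself is false in that generality, even for smooth projective schemes.

\begin{theorem}[Theorem~\ref{thm:proj} and Example~\ref{ex:deep}]\label{thm:A}
Let $p$ be a prime and $r\geq1$. There exist a finite local $\Fp$-algebra $A$ with residue field $\Fp$, whose maximal ideal $\m$ has nilpotent divided powers, and a smooth projective $A$-scheme $X$ of relative dimension $2p$, with the following properties. Let $X'=X_0\otimes_{\Fp}A$ be the constant deformation of the special fiber.
\begin{enumerate}
\item The schemes $X$ and $X'$ are isomorphic modulo $\m^r$.
\item The $A$-module $\HP_0(X/A)\oplus\HP_1(X/A)$ is not free, and it has strictly fewer elements than the free $A$-module $\HP_0(X'/A)\oplus\HP_1(X'/A)$.
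\end{enumerate}
\end{theorem}

Thus $X$ and $X'$ have the same de Rham cohomology, while $\HP(X/A)$ and $\HP(X'/A)$ are not even equivalent as spectra. For smooth proper schemes in characteristic $p$ we have $\HP^{\poly}=\HP$ by \cite[\S4]{Mao}, so de-completion does not help. Since $r$ is arbitrary, neither does passing to a fixed power of the PD-ideal. The failure also occurs without $p$-torsion in the base, and for ordinary algebras.

\begin{theorem}[Theorem~\ref{thm:alg}]\label{thm:B}
Let $p$ be a prime. There exist a finite free commutative $\Z_p$-algebra $B$, an ideal $J\subseteq B$ with nilpotent divided powers and $B/J=\Z_p$, and two associative algebra structures $R$ and $R'$ on a finite free $B$-module which agree modulo $J$, such that
\[ \pi_*(\HP^{\poly}(R/B)/p)\not\cong\pi_*(\HP^{\poly}(R'/B)/p) \]
as $B$-modules. The same holds for $\HP$.
\end{theorem}

Consequently, there is no noncommutative crystalline cohomology over a general PD-base, if such a theory is to compute the periodic cyclic homology of lifts. One can also ask, as in \cite[\S1]{Mao2}, for a noncommutative prismatic cohomology relative to an arbitrary prism. The same examples obstruct it.

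\begin{corollary}[Corollary~\ref{cor:prism}]
There is no extension of relative prismatic cohomology to DG-categories, over all bounded prisms, which satisfies both base change and the de Rham comparison with $\HP^{\poly}$ in place of de Rham cohomology. This is already so for crystalline prisms, and for transversal prisms.
\end{corollary}

The obstruction lies in the Tate-valued Frobenius $A\to A^{tC_p}$, through which $\HP^{\poly}(-/A)$ is computed. Divided powers force this map to kill $I$ on $\pi_0$, but the $\mathbb E_\infty$-map need not factor through $A/I$. When it does factor, we get a crystalline theory.

\begin{proposition}[Proposition~\ref{prop:positive}]
Let $D$ be a commutative ring, and $I\subseteq D$ an ideal with $I^p=0$. Then the functor $\HP^{\poly}(-/D)^\wedge_p$ on DG-categories over $D$ factors through base change to $(D/I)\otimes^{\mathbb L}_{\Z}\Fp$.
\end{proposition}

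The proofs go as follows. In \S\ref{sec:complex}, we write down a complex $M$ of finite free modules, of length $2p-1$, whose differentials have entries in a PD-ideal. We show that the $p$-th tensor power of its last generator is killed, \emph{equivariantly}, by an element which is nonzero modulo $p$. The input is the connectivity of the $p\times(2p-1)$ chessboard complex. The length of $M$ is dictated by the period $2p-2$ of the Tate cohomology of $\Sigma_p$. It follows that $(M^{\otimes p})^{tC_p}$ is not constant. In \S\ref{sec:alg}, we realize this Tate construction as a summand of the periodic cyclic homology of an algebra. In \S\ref{sec:proj}, we map $M$ to the cohomology of a finite flat group scheme, and from there to that of a smooth projective scheme.

\begin{remark}
Antieau--Bhatt--Mathew showed in \cite{ABM} that, over a field, the periodic cyclic homology of a smooth projective variety can be smaller than its de Rham cohomology. This does not by itself affect invariance under thickenings, which holds over $W(k)$ for their examples as well. We follow them in approximating classifying stacks by the method of Godeaux, Serre and Raynaud \cite{Ray}. Semidirect products of infinitesimal and discrete groups were used by Petrov in \cite{Pet} to produce non-decomposable de Rham complexes.
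\end{remark}

\begin{notation}
We fix a prime $p$, and put $n=2p-1$ and $[p]=\{1,\dots,p\}$. We denote by $C_p\subseteq\Sigma_p$ the cyclic group of order $p$, and by $\T$ the circle group. Complexes are graded cohomologically. Tensor products of complexes and spectra, and their reductions modulo $p$, are derived.
\end{notation}

\section{A complex over a divided power ring}\label{sec:complex}

In this section, we construct the ring $B$ and the complex $M$, and prove the vanishing result (Theorem~\ref{thm:key}) on which everything else depends.

\begin{construction}\label{cons:B}
Let $V_0,\dots,V_n$ be disjoint sets, where $V_0=\{o\}$, $V_n=\{\omega\}$, and $|V_i|=2p-1$ for $0<i<n$. We call the elements of the latter sets \emph{inner vertices}. An \emph{edge} is a pair $(a,b)\in V_{i-1}\times V_i$ with $1\le i\le n$. Take one variable $x_{ab}$ for each edge. Let $B$ be the largest $p$-torsion-free quotient of $\Z_p[x_{ab}]$ in which
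\begin{align}
x_{ab}^2&=0 &&\text{for every edge }(a,b),\label{rel1}\\
x_{ab}\,x_{a'b}&=0 &&\text{for edges }(a,b),(a',b)\text{ with $b$ inner},\label{rel2}\\
\textstyle\sum_{b\in V_i}x_{ab}\,x_{bc}&=0 &&\text{for }0<i<n,\ a\in V_{i-1},\ c\in V_{i+1}.\label{rel3}
\end{align}
Let $J\subseteq B$ be the ideal generated by the variables, and $\bar B=B/p$. By \eqref{rel3}, we get a complex $M$ of finite free $B$-modules in degrees $0,\dots,n$ by setting
\[ M^i=\bigoplus_{a\in V_i}Be_a,\qquad d e_a=\sum_{b\in V_{i+1}}x_{ab}\,e_b. \]
We denote by $\iota\colon B[-n]\to M$ the inclusion of the last term $Be_\omega$.
\end{construction}

\begin{lemma}\label{lem:PD}
Let $B'$ be a $p$-torsion-free graded ring with $B'_0=\Z_p$, generated over $\Z_p$ by finitely many elements of degree $1$ and square zero. Let $J'$ be its augmentation ideal. Then $B'$ is finite free over $\Z_p$, the ideal $J'$ has nilpotent divided powers, and these descend to the maximal ideal of $B'/p$. Moreover, the composite $B'\to\Z_p\to B'$ is a Frobenius lift. In particular, this applies to $B$.
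\end{lemma}

\begin{proof}
Finiteness is clear. The $y\in J'$ such that $y^j/j!\in J'$ for all $j\geq1$ form an ideal, by the binomial formula. This ideal contains the generators, so it is $J'$. The divided powers are nilpotent because the grading is bounded, and they descend because $J'\cap pB'=pJ'$ is a sub-PD-ideal. Finally, $y^p\in pB'$ for $y\in J'$, which gives the last assertion.
\end{proof}

\begin{theorem}\label{thm:key}
There exists $f\in B\setminus pB$ such that the map
\[ f\cdot\iota^{\otimes p}\colon (B[-n])^{\otimes_Bp}\longrightarrow M^{\otimes_Bp} \]
is zero in the derived $\infty$-category of $B$-modules with $\Sigma_p$-action.
\end{theorem}

Without the group action, any $f$ divisible by some $x_{a\omega}$ would kill this map. To get an equivariant null-homotopy, we will factor the map through an acyclic complex assembled from chessboard complexes.

Recall that the \emph{chessboard complex} on finite sets $T$ and $V$ is the simplicial complex whose faces are the injections from subsets of $T$ to $V$. We use the following theorem, going back to Garst \cite[Thm~1.1]{BLVZ}: if $|V|\geq2|T|-1$, then this complex is $(|T|-2)$-connected. As it has dimension $|T|-1$, its reduced cohomology is then free and concentrated in the top degree.

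\begin{construction}
Let $V$ be a set with $2p-1$ elements. For $S\subseteq[p]$, let $F(S)$ be the free $\Z_p$-module on the set $\Inj(S,V)$ of injections $S\to V$. For $s\in S$, let
\[ u_s\colon F(S\setminus s)\longrightarrow F(S) \]
send an injection to the sum of its injective extensions. These maps commute with each other. For $T\subseteq S$, we put
\[ U(S,T)=F(S)\Big/\sum_{t\in T}u_tF(S\setminus t). \]
We write $U=U([p],[p])$, on which $\Sigma_p$ acts by permuting $[p]$.
\end{construction}

\begin{lemma}\label{lem:ses}
The $\Z_p$-modules $U(S,T)$ are free. For $s\in S\setminus T$, the sequence
\[ 0\longrightarrow U(S\setminus s,T)\xrightarrow{\ u_s\ }U(S,T)\longrightarrow U(S,T\cup s)\longrightarrow0 \]
is exact.
\end{lemma}

\begin{proof}
Let $K(S,T)$ be the total complex of the cube $T'\mapsto F((S\setminus T)\cup T')$, indexed by $T'\subseteq T$, with $F(S)$ in degree $0$. Its $H^0$ is $U(S,T)$. Up to a shift, it is the direct sum, over $\sigma\in\Inj(S\setminus T,V)$, of the reduced cochain complexes of the chessboard complexes on $T$ and $V\setminus\operatorname{im}\sigma$. We have
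\[ |V\setminus\operatorname{im}\sigma|=2p-1-|S|+|T|\geq2|T|-1. \]
Hence $K(S,T)$ is a resolution of $U(S,T)$, and the latter is free. The exact sequence follows because $K(S,T\cup s)$ is the cone of $u_s\colon K(S\setminus s,T)\to K(S,T)$.
\end{proof}

\begin{lemma}\label{lem:unit}
Let $W=U^{\otimes(2p-2)}$, with the diagonal action of $\Sigma_p$. There exist an invariant element $w\in W$ and an invariant linear form $\lambda\colon W\to\Z_p$ such that $\lambda(w)$ is a unit.
\end{lemma}

\begin{proof}
The cochains of the chessboard complex on $[p]$ and $V$ give an exact sequence
\[ 0\longrightarrow\Z_p\longrightarrow C^0\longrightarrow\cdots\longrightarrow C^{p-1}\longrightarrow U\otimes\sgn\longrightarrow0 \]
of $\Z_p[\Sigma_p]$-lattices, where the sign comes from orienting the top faces. The Sylow subgroup $C_p$ acts freely on the nonempty faces, so the $C^j$ are projective. Therefore $U\otimes\sgn\cong\Z_p[p]$ in the stable category of $\Z_p[\Sigma_p]$-lattices. Since $2p-2$ is even, we get $W\cong\Z_p[p(2p-2)]$ there.

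The graded endomorphism ring of the unit of the stable category is the Tate cohomology $\hat H^*(\Sigma_p;\Z_p)=\Fp[y^{\pm1}]$, where $|y|=2p-2$. Thus $W$ is stably isomorphic to $\Z_p$. This gives equivariant maps $\Z_p\to W\to\Z_p$ whose composite is $1$ in $\hat H^0(\Sigma_p;\Z_p)=\Fp$.
\end{proof}

We write $U_i(S,T)$ for the module $U(S,T)$ formed with the set $V_i$. There are $2p-2$ inner layers, so we may identify $W$ with $\bigotimes_{0<i<n}U_i([p],[p])$.

\begin{construction}
We define a $p$-fold complex $L$. For $j=(j_1,\dots,j_p)\in\{0,\dots,n\}^p$, put $S_i=\{s\in[p]\mid j_s\geq i\}$ and
\[ L^j=\bigotimes_{0<i<n}U_i(S_i,S_{i+1}). \]
Suppose that $j_s=i<n$. The differential $\partial_s$, which raises $j_s$ by one, is given by
\begin{itemize}
\item the projection $U_i(S_i,S_{i+1})\to U_i(S_i,S_{i+1}\cup s)$ on the $i$-th factor, if $i>0$;
\item the map $u_s\colon U_{i+1}(S_{i+1},S_{i+2})\to U_{i+1}(S_{i+1}\cup s,S_{i+2})$ on the $(i+1)$-st factor, if $i+1<n$;
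\end{itemize}
and the identity on the other factors. We have $\partial_s^2=0$ and $\partial_s\partial_t=\partial_t\partial_s$. The group $\Sigma_p$ acts by permuting $[p]$. We also write $L$ for the total complex, with the same Koszul signs in the differential and in the action as for a $p$-th tensor power. Its last term, in degree $pn$, is $W\otimes\sgn^{\otimes n}$.
\end{construction}

\begin{lemma}\label{lem:acyclic}
The complex $L$ is acyclic.
\end{lemma}

\begin{proof}
It suffices to show that $L$ is exact in the direction of $\partial_s$ for one $s$. Fix the $j_t$ for $t\neq s$, and put $S_i'=\{t\ne s\mid j_t\geq i\}$. Lemma~\ref{lem:ses} gives exact sequences $0\to P_i\to Q_i\to N_i\to0$ of free modules, where
\[ P_i=U_i(S_i',S_{i+1}'),\quad Q_i=U_i(S_i'\cup s,S_{i+1}'),\quad N_i=U_i(S_i'\cup s,S_{i+1}'\cup s). \]
For $0\le i<n$, put $Z_i=N_1\otimes\cdots\otimes N_i\otimes P_{i+1}\otimes\cdots\otimes P_{n-1}$. The term of $L$ with $j_s=0$ is $Z_0$, and the term with $j_s=n$ is $Z_{n-1}$. For $0<i<n$, the term with $j_s=i$ is the middle term of the exact sequence
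\[ 0\to Z_{i-1}\to N_1\otimes\cdots\otimes N_{i-1}\otimes Q_i\otimes P_{i+1}\otimes\cdots\otimes P_{n-1}\to Z_i\to0. \]
The complex in question is the splice of these sequences.
\end{proof}

\begin{construction}
We define a $\Sigma_p$-equivariant map $\rho\colon L\to M^{\otimes_Bp}$ of $p$-fold complexes. The module $L^j$ is generated by families $\sigma=(\sigma_i)_{0<i<n}$ with $\sigma_i\in\Inj(S_i,V_i)$. Put $\sigma_0(s)=o$ and $\sigma_n(s)=\omega$. We regard $\sigma$ as a system of $p$ paths $\sigma_0(s),\dots,\sigma_{j_s}(s)$ starting at $o$, no two of which share an inner vertex. Let $x_\sigma$ be the product of the variables $x_{ab}$ over all edges of all these paths, and set
\[ \rho(\sigma)=x_\sigma\cdot e_{\sigma_{j_1}(1)}\otimes\cdots\otimes e_{\sigma_{j_p}(p)}. \]

Applying $u_s$ in an inner layer $V_i$ amounts to summing over the vertices $b\in V_i$ which the other paths do not use. After applying $\rho$, we may sum over all $b\in V_i$ instead, since the additional terms vanish by \eqref{rel2}. If the $s$-th path continues beyond $V_i$, this sum is zero by \eqref{rel3}, so $\rho$ is well defined. If the $s$-th path ends in $V_i$, this sum is the differential of $M$ applied to the $s$-th tensor factor. Extending a path to $\omega$ multiplies $x_\sigma$ by the variable of the last edge, as does the differential of $M$. So $\rho$ commutes with every $\partial_s$.
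\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $w$ and $\lambda$ be as in Lemma~\ref{lem:unit}, and define $f\in B$ by $\rho(w)=f\cdot e_\omega^{\otimes p}$. The invariant element $w$ of the last term of $L$ defines an equivariant chain map $(\Z_p[-n])^{\otimes p}\to L$. Thus $f\cdot\iota^{\otimes p}$ factors equivariantly through $B\otimes_{\Z_p}L$, which is acyclic by Lemma~\ref{lem:acyclic}.

It remains to show that $f\notin pB$. Call a monomial of $\Z_p[x_{ab}]$ \emph{full} if it is $x_\sigma$ for some $\sigma\in\prod_{0<i<n}\Inj([p],V_i)$. Such a monomial determines $\sigma$ up to the diagonal action of $\Sigma_p$, since the paths share no inner vertex. We can therefore define a linear form $\tilde\lambda$ on $\Z_p[x_{ab}]$ by $\tilde\lambda(x_\sigma)=\lambda(\sigma)$ on full monomials, and by zero on the others.

The form $\tilde\lambda$ kills all multiples of the monomials in \eqref{rel1} and \eqref{rel2}. Consider a multiple $\sum_{b\in V_i}\mu\,x_{ab}x_{bc}$ of \eqref{rel3} by a monomial $\mu$. If no term is full, then $\tilde\lambda$ kills it. Otherwise, some term is $x_\sigma$, where $(a,b,c)=(\sigma_{i-1}(s),\sigma_i(s),\sigma_{i+1}(s))$ for some $s$. The full terms are then exactly those obtained by moving $\sigma_i(s)$ to a vertex which the other paths do not use. The sum of the corresponding generators is zero in $W$, since its $i$-th factor lies in the image of $u_s$. So $\tilde\lambda$ kills this multiple as well.

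Since $\Z_p$ is $p$-torsion-free, $\tilde\lambda$ descends to $B$. As $\tilde\lambda(f)=\lambda(w)$ is a unit, we have $f\notin pB$.
\end{proof}

\begin{example}
When $p=2$, the terms of $M$ have ranks $1,3,3,1$. The $2\times3$ chessboard complex is a hexagon, so $W=\Z_2$. We can take for $f$ the product of the six variables along two paths from $o$ to $\omega$ with no common inner vertex.
\end{example}

Our results will hold over any ring of the following kind.

\begin{definition}
Fix $f$ as in Theorem~\ref{thm:key}. A \emph{test ring} is a finite local $\bar B$-algebra $(A,\m)$ with residue field $\Fp$ in which $f\neq0$.
\end{definition}

\begin{example}\label{ex:deep}
The ring $\bar B$ is a test ring. More generally, let $r\geq1$, and consider
\[ P=\Z_p[x_{ab}]/(x_{ab}^2)\longrightarrow P_r=\Z_p[y_{ab,1},\dots,y_{ab,r}]/(y_{ab,l}^2),\qquad x_{ab}\longmapsto y_{ab,1}\cdots y_{ab,r}, \]
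with variables indexed by all edges. This map has a $P$-linear retraction, which kills the monomials outside its image. Let $B_r$ be the quotient of the ordinary tensor product $B\otimes_PP_r$ by its $p$-power torsion. Then $B\to B_r$ has a $B$-linear retraction, so $A=B_r/p$ is a test ring. By Lemma~\ref{lem:PD}, its maximal ideal $\m$ has nilpotent divided powers. The map $\bar B\to A/\m^r$ factors through $\Fp$.
\end{example}

\section{Tate constructions and associative algebras}\label{sec:alg}

We now pass to the Tate construction and prove Theorem~\ref{thm:B}. We first recall what we need from \cite{NS} and \cite{Mao}.

\begin{remark}\label{rem:Tate}
Let $D$ be a commutative ring. The Tate diagonal \cite[\S III.1]{NS} gives a natural transformation
\[ \Delta\colon N\longrightarrow(N^{\otimes_Dp})^{tC_p} \]
of exact functors from $D$-modules to spectra. When $N$ is an $\mathbb E_\infty$-$D$-algebra, its composite with the multiplication is the \emph{Tate-valued Frobenius} $\varphi_N\colon N\to N^{tC_p}$. For a discrete ring, it induces $x\mapsto x^p$ on $\pi_0$ \cite[\S IV.1]{NS}. The map $\Delta$ is $\varphi_D$-semilinear. By exactness, it induces an equivalence
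\begin{equation}\label{eq:diag}
N\otimes_{D,\varphi_D}D^{tC_p}\simeq(N^{\otimes_Dp})^{tC_p}
\end{equation}
for perfect $N$. Unless $\varphi_D$ is displayed, Tate constructions of $D$-modules carry their usual $D$-module structure.
\end{remark}

\begin{remark}
Let $\cC$ be a DG-category over $D$. By \cite[Lem~IV.4.12]{NS}, we have
\begin{equation}\label{eq:modp}
\HH(\cC/D)^{tC_p}\simeq\HP(\cC/D)/p.
\end{equation}
By \cite[\S5]{Mao}, we have
\begin{equation}\label{eq:Mao}
\HP^{\poly}(\cC/D)^\wedge_p\simeq\Big(\big(\THH(\cC)\otimes_{\THH(D)}D^{tC_p}\big)^{h(\T/C_p)}\Big)^\wedge_p.
\end{equation}
Here $\THH(D)\to D^{tC_p}$ is the unique $\T\cong\T/C_p$-equivariant $\mathbb E_\infty$-map extending $\varphi_D$; see \cite[\S8]{Mao} and \cite[Prop~IV.2.2]{NS}.
\end{remark}

\begin{corollary}\label{cor:Tate}
Let $A$ be a test ring, and $N$ a shift of $M\otimes_BA$. Let $z\in\pi_*(N^{\otimes_Ap})^{tC_p}$ be the Tate diagonal of the class of $e_\omega$. Then $fz=0$, and the $A$-module $\pi_*(N^{\otimes_Ap})^{tC_p}$ is not free.
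\end{corollary}

\begin{proof}
The vanishing in Theorem~\ref{thm:key} is preserved by base change and by shifts. By naturality of $\Delta$, the class $z$ lies in the image of $(\iota^{\otimes p})^{tC_p}$. Thus $fz=0$.

The differential of $N\otimes_A\Fp$ is zero, so $N$ maps onto a shift of $\Fp e_\omega$. The image of $z$ under this map is nonzero, because $\Delta$ commutes with shifts and sends $1\in\Fp$ to $1\in\pi_0\Fp^{tC_p}$. Hence $z\notin\m\cdot\pi_*(N^{\otimes_Ap})^{tC_p}$. In a free $A$-module, such an element has zero annihilator, whereas $f\ne0$.
\end{proof}

\begin{construction}
Let $E$ be the path algebra over $B$ of the quiver $0\to1\to\cdots\to n$, modulo the paths of length two, and let $\epsilon_0,\dots,\epsilon_n$ be the idempotents of the vertices. A left $E$-module is the same as a complex of $B$-modules in degrees $0,\dots,n$. Let $Q$ be the left $E$-module corresponding to $M$. Let $Y$ be the right $E$-module $B$ supported at the vertex $n$. The projective resolution $0\to\epsilon_0E\to\cdots\to\epsilon_nE\to Y\to0$ shows that
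\begin{equation}\label{eq:YQ}
Y\otimes^{\mathbb L}_EQ\simeq M[n].
\end{equation}
Let $R=E\oplus(Q\otimes_BY)$ be the trivial square-zero extension of $E$ by the bimodule $Q\otimes_BY$. Let $R'$ be defined in the same way, with the differential of $M$ replaced by zero. These are two algebra structures on one finite free $B$-module, and they agree modulo $J$.
\end{construction}

\begin{theorem}\label{thm:alg}
The $\bar B$-modules $\pi_*(\HP^{\poly}(R'/B)/p)$ and $\pi_*(\HP(R'/B)/p)$ are free. The $\bar B$-modules $\pi_*(\HP^{\poly}(R/B)/p)$ and $\pi_*(\HP(R/B)/p)$ are not.
\end{theorem}

\begin{proof}
Write $A=\bar B$, and denote base change to $A$ by a subscript. For both theories, reduction modulo $p$ amounts to base change to $A$; for $\HP^{\poly}$, this is seen from \eqref{eq:Mao}. The algebra $R'_A$ is the base change of an $\Fp$-algebra $R_0$. As $A$ is finite-dimensional over $\Fp$, the value of either theory on $R'_A$ is its value on $R_0$ tensored with $A$. This proves the first assertion.

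For the second, direct summands of free $A$-modules are free. By Corollary~\ref{cor:Tate}, it thus suffices to find, up to shifts, a direct summand $(M_A^{\otimes_Ap})^{tC_p}$. We grade $R_A$ by giving $K=Q_A\otimes_AY_A$ weight $1$. The weight $w\geq1$ part of $\THH(R_A)$ is
\[ \operatorname{Ind}_{C_w}^{\T}\THH\big(E_A;K[1]^{\otimes^{\mathbb L}_{E_A}w}\big)[-1] \]
as a $\T$-equivariant $\THH(A)$-module, and likewise for $\HH(-/A)$. This is the usual formula for trivial square-zero extensions, cf.~\cite[\S4]{Ras}.

By cyclic invariance and \eqref{eq:YQ}, the weight $p$ part of $\HH(R_A/A)$ is, up to a shift, induced from the $C_p$-equivariant object $M_A[n+1]^{\otimes_Ap}$. Its $\T$-Tate construction is a shift of $(M_A[n+1]^{\otimes_Ap})^{tC_p}$. This settles the case of $\HP$.

Similarly, the weight $1$ part of $\THH(R_A)$ is induced from
\[ \THH(E_A;K)\simeq\THH(A;M_A[n])\simeq\THH(A)\otimes_AM_A[n]. \]
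Its contribution to \eqref{eq:Mao} is a shift of $M_A\otimes_{A,\varphi_A}A^{tC_p}$, which is $(M_A^{\otimes_Ap})^{tC_p}$ by \eqref{eq:diag}.
\end{proof}

\section{Smooth projective schemes}\label{sec:proj}

In this section, we prove Theorem~\ref{thm:A}. We no longer try to split off $(M^{\otimes p})^{tC_p}$. It is enough to map a shift of $M$ to $\RG(X,\cO_X)$ so that the image of $e_\omega$ on the special fiber is not killed by Frobenius.

\begin{lemma}\label{lem:Frob}
Let $Y$ be a quasicompact separated $\Fp$-scheme, and $\xi\in H^i(Y,\cO_Y)$ a class whose image under the absolute Frobenius is nonzero. Then its image under the Tate-valued Frobenius of the $\mathbb E_\infty$-ring $\RG(Y,\cO_Y)$ is nonzero.
\end{lemma}

\begin{proof}
For an $\Fp$-vector space $H$ with trivial action, the standard complete resolution represents $H^{tC_p}$ by a complex with $H$ in every degree and zero differential. Projection to degree $0$ gives a natural map $H^{tC_p}\to H$. For a discrete $\Fp$-algebra $D$, the composite $D\to D^{tC_p}\to D$ of $\varphi_D$ with this projection is a natural map between discrete spectra. It is thus determined by its effect on $\pi_0$, which is the Frobenius. Taking the limit over the affine opens of $Y$, we see that the composite
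\[ \RG(Y,\cO_Y)\xrightarrow{\ \varphi\ }\RG(Y,\cO_Y)^{tC_p}\longrightarrow\lim_{Y'\subseteq Y}\cO(Y')^{tC_p}\longrightarrow\RG(Y,\cO_Y) \]
is the absolute Frobenius.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $A$ be a test ring, and $X$ a smooth proper $A$-scheme with special fiber $X_0$. Let $N$ be a shift of $M\otimes_BA$. Suppose that there is an $A$-linear map $N\to\RG(X,\cO_X)$ such that the image $\xi\in H^*(X_0,\cO)$ of $e_\omega$ is not killed by Frobenius. Then $\HP_0(X/A)\oplus\HP_1(X/A)$ is not a free $A$-module, and
\[ \sum_{i=0,1}\dim_{\Fp}\HP_i(X/A)<\dim_{\Fp}A\cdot\sum_{i=0,1}\dim_{\Fp}\HP_i(X_0/\Fp). \]
\end{proposition}

\begin{proof}
By Zariski descent, we have maps
\[ \RG(X,\cO_X)\longrightarrow\HH(X/A)\longrightarrow\HH(X_0/\Fp)\longrightarrow\RG(X_0,\cO) \]
of $\mathbb E_\infty$-$A$-algebras whose composite is the restriction. The last two are $\T$-equivariant, for the trivial action on the target. The first extends to a $C_p$-equivariant $\mathbb E_\infty$-map $\RG(X,\cO_X)^{\otimes_Ap}\to\HH(X/A)$, by the universal property of the tensor power. We obtain $A$-linear maps
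\[ (N^{\otimes_Ap})^{tC_p}\longrightarrow\HH(X/A)^{tC_p}\longrightarrow\HH(X_0/\Fp)^{tC_p}\longrightarrow\RG(X_0,\cO)^{tC_p}. \]
Let $x\in\pi_j\HH(X/A)^{tC_p}$ be the image of the class $z$ of Corollary~\ref{cor:Tate}. Then $fx=0$. The image of $x$ in the last term is the Tate-valued Frobenius of $\xi$, which is nonzero by Lemma~\ref{lem:Frob}.

For a finite $A$-module $H$, put $\Phi(H)=\pi_j(\HH(X/A)\otimes_AH)^{tC_p}$. This is a half-exact $A$-linear functor, and $\Phi(\Fp)=\pi_j\HH(X_0/\Fp)^{tC_p}$ is finite-dimensional. We have found $x\in\Phi(A)$ with $fx=0$ and with nonzero image in $\Phi(\Fp)$. As in Corollary~\ref{cor:Tate}, it follows that $\Phi(A)$ is not free. By \eqref{eq:modp}, the module $\Phi(A)$ is an extension of $\HP_{j-1}(X/A)$ by $\HP_j(X/A)$, so these are not both free.

The projection $A\to\Fp$ factors through the surjection $f\colon A\to fA$. Hence the image of $x$ in $\Phi(fA)$ is a nonzero element of the kernel of $\Phi(fA)\to\Phi(A)$. By half-exactness,
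\[ \dim\Phi(A)<\dim\Phi(fA)+\dim\Phi(A/fA)\leq\dim A\cdot\dim\Phi(\Fp). \]
By \eqref{eq:modp} and $2$-periodicity, this is the asserted inequality.
\end{proof}

We first produce such a map for a classifying stack.

\begin{construction}\label{cons:G}
Write $\bar M=M/p$. For a $\bar B$-algebra $D$, let $H(D)$ be the additive group of $\bar B$-linear maps $h\colon\bigoplus_i\bar M^i\to D$ such that $h(v)^{p^2}=0$ for all $v$. This group scheme is a product of copies of $\alpha_{p^2}$, one for each vertex. The constant group $\Fp^n$ acts on it by
\[ (\gamma\cdot h)(v)=h(v)+\gamma_{i+1}\,h(dv)\qquad\text{for }v\in\bar M^i, \]
where the last term is omitted for $i=n$. This is an action because $d^2=0$. Let $G=H\rtimes\Fp^n$. It is a finite flat group scheme over $\bar B$, and its special fiber $G_0$ is the direct product of copies of $\alpha_{p^2}$ and of $\Z/p$.
\end{construction}

\begin{lemma}\label{lem:BG}
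There is a $\bar B$-linear map $\bar M[-1]\to\RG(BG,\cO)$ such that the image of $e_\omega$ in $H^{2p}(BG_0,\cO)$ is not killed by Frobenius.
\end{lemma}

\begin{proof}
We compute $\RG(BG,\cO)$ by the cochain complex $\cO(G^\bullet)$, with its cup product and its differential $\delta$. Define $1$-cochains by $\eta_i(h,\gamma)=\gamma_i$ and $\zeta_v(h,\gamma)=h(v)$. From the group law $(h,\gamma)(h',\gamma')=(h+\gamma\cdot h',\gamma+\gamma')$, we read off
\[ \delta\eta_i=0,\qquad\delta\zeta_v=-\eta_{i+1}\cup\zeta_{dv}\quad\text{for }v\in\bar M^i, \]
where the last expression is zero for $i=n$. For $v\in\bar M^i$, put $c(v)=\eta_1\cup\cdots\cup\eta_i\cup\zeta_v$. Then $\delta c(v)=(-1)^{i+1}c(dv)$. After multiplying by signs depending only on $i$, we get a chain map $\bar M[-1]\to\cO(G^\bullet)$.

Frobenius acts on cochains by the $p$-th power, so it sends $c(e_\omega)$ to $\eta_1\cup\cdots\cup\eta_n\cup\zeta_{e_\omega}^p$. On $G_0$, the $n+1=2p$ factors are nonzero classes in $H^1$ of distinct direct factors of $G_0$. The last one is the nonzero homomorphism $\alpha_{p^2}\to\mathbb G_a$, $t\mapsto t^p$. Their product is nonzero by the K\"unneth formula.
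\end{proof}

Next we approximate $BG$. Over a field, this is done in \cite[Thm~1.2]{ABM}. We repeat the standard argument, since we need it over $\bar B$.

\begin{lemma}\label{lem:approx}
Let $G$ be a finite flat group scheme over $\bar B$, and $d\geq1$. There exist a smooth projective $\bar B$-scheme $X$ of relative dimension $d$ and a map $X\to BG$ such that $H^i(BG_0,\cO)\to H^i(X_0,\cO)$ is injective for $i\leq d$.
\end{lemma}

\begin{proof}
Let $\Lambda=\cO(G)^\vee$ be the group algebra, on which $G$ acts by left multiplication. Fix $q>d$. Let $\mathbb P$ be the projective space of lines in $(\bar B\oplus\Lambda)^{\oplus q}$, with coordinates $(t_l,v_l)_{1\le l\le q}$, and let $m$ be its relative dimension. Let $\mathbb P^\circ$ be the open locus where, for some $l$, both $t_l$ and the norm of $v_l$ are invertible. It is $G$-stable, the action on it is free, and its complement has codimension $q$.

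The quotient $Z=\mathbb P/G$, which is $\Proj$ of the ring of invariants, is projective over $\bar B$, and $\pi\colon\mathbb P\to Z$ is finite. There is an open $Z^\circ\subseteq Z$ with $\pi^{-1}(Z^\circ)=\mathbb P^\circ$, and $\mathbb P^\circ\to Z^\circ$ is a $G$-torsor \cite[V, Thm~4.1]{SGA3}. By faithfully flat descent of flatness and of regularity, $Z^\circ$ is smooth over $\bar B$. Its complement has dimension $m-q$.

Embed $Z$ in a projective space, and cut its special fiber successively by $m-d$ hypersurfaces. By the Bertini theorem with local conditions \cite[Thm~1.2]{Poo}, we can choose each of them transversal to the previous intersection inside $Z^\circ$, and avoiding a chosen closed point on each component of the part outside $Z^\circ$. Since $q>d$, the final intersection $X_0$ lies in $Z^\circ$. Lift the equations to $\bar B$. They cut out a projective scheme $X\subseteq Z^\circ$, which is smooth of relative dimension $d$ by the Jacobian criterion. The $G$-torsor $\tilde X=\pi^{-1}(X)$ defines a map $X\to BG$.

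The special fiber $\tilde X_0\subseteq\mathbb P_0$ is a complete intersection of $m-d$ invariant forms of positive degree. By the Koszul resolution, its ideal sheaf $\mathcal I$ has no cohomology in degrees $\leq d$. The fiber of the map
\[ \RG(BG_0,\cO)=\RG(G_0,\RG(\mathbb P_0,\cO))\longrightarrow\RG(G_0,\RG(\tilde X_0,\cO))=\RG(X_0,\cO) \]
is $\RG(G_0,\RG(\mathbb P_0,\mathcal I))$, which is thus concentrated in degrees $>d$.
\end{proof}

\begin{theorem}\label{thm:proj}
There exists a smooth projective $\bar B$-scheme $X$ of relative dimension $2p$ with the following property. For every test ring $A$, the $A$-module $\HP_0(X_A/A)\oplus\HP_1(X_A/A)$ is not free, and it has strictly smaller length than the corresponding module for $X_0\otimes_{\Fp}A$, which is free.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:approx} to the group scheme of Construction~\ref{cons:G}, with $d=2p$. By Lemma~\ref{lem:BG}, we get a map $\bar M[-1]\to\RG(X,\cO_X)$. Pullback to $X_0$ commutes with Frobenius and is injective on $H^{2p}$, so the base change of this map to $A$ satisfies the hypothesis of Proposition~\ref{prop:criterion}. Finally, we have $\HP_*(X_0\otimes_{\Fp}A/A)=\HP_*(X_0/\Fp)\otimes_{\Fp}A$.
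\end{proof}

Theorem~\ref{thm:A} follows by taking the test ring of Example~\ref{ex:deep}.

\begin{remark}
For these test rings, the spectral sequences from de Rham cohomology to periodic cyclic homology \cite{BMS,Ant} for $X_A$ and for $X_0\otimes_{\Fp}A$ start from isomorphic pages, by the Poincar\'e lemma. By Theorem~\ref{thm:proj}, their differentials are not determined by the special fiber.
\end{remark}

Our smooth projective examples live in characteristic $p$, and the algebras of Theorem~\ref{thm:alg} are not smooth. We do not know the answer to the following.

\begin{question}
Is there a smooth proper counterexample over a $p$-torsion-free PD-base?
\end{question}

\section{Crystalline and prismatic cohomology}

Theorem~\ref{thm:A} directly rules out a crystalline cohomology of DG-categories over a general PD-base. We now explain the consequence for prisms, and then give a class of thickenings for which a crystalline theory does exist.

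Let $(D,I)$ be a crystalline or transversal prism, with Frobenius lift $\phi$. Then $(D,\phi(I)D)$ is again a prism of the same kind. For a smooth formal scheme $Y$ over $D/I$, let $Y^{(1)}$ be its base change along $\phi\colon D/I\to D/\phi(I)D$. By base change and the de Rham comparison \cite[Thm~1.8]{BS}, the $p$-completed de Rham cohomology of $Y$ is the reduction modulo $I$ of the prismatic cohomology of $Y^{(1)}$ relative to $(D,\phi(I)D)$. In particular, it depends only on $Y^{(1)}$.

Suppose that a $D$-module valued prismatic cohomology of DG-categories satisfied these two properties, with $\HP^{\poly}$ in place of de Rham cohomology. Then $\HP^{\poly}(\cC/(D/I))^\wedge_p$ would likewise depend only on $\cC^{(1)}$. This is not the case.

\begin{corollary}\label{cor:prism}
\leavevmode
\begin{enumerate}
\item There exist a crystalline prism $(D,(p))$ and two smooth projective $D/p$-schemes with isomorphic Frobenius twists, whose (polynomial) periodic cyclic homologies are not equivalent as spectra.
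\item There exist a transversal prism $(D,I)$ and two finite free associative $D/I$-algebras with isomorphic Frobenius twists, whose $p$-completed polynomial periodic cyclic homologies are not equivalent as $D$-modules.
\end{enumerate}
\end{corollary}

\begin{proof}
Equip $B$ with the Frobenius lift $B\to\Z_p\to B$ of Lemma~\ref{lem:PD}. For (1), take the prism $(B,(p))$, and the schemes $X$ and $X_0\otimes_{\Fp}\bar B$ of Theorem~\ref{thm:proj}. For them, $\HP^{\poly}$ agrees with $\HP$ by \cite[\S4]{Mao}. For (2), take the prism $(B[[u]],(u-p))$ with $\phi(u)=u^p$, and the algebras $R$ and $R'$ of Theorem~\ref{thm:alg}. In both cases $\phi$ kills $J$, so the Frobenius twists are isomorphic.
\end{proof}

\begin{remark}
The corollary concerns prismatic cohomology itself. It does not exclude noncommutative versions of its Frobenius twist, such as the relative topological periodic cyclic homology of \cite[\S11]{BMS}. It shows that the twist cannot in general be removed compatibly with base change. It does not bear on the Hochschild--Kostant--Rosenberg conjecture of \cite{Mao2}.
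\end{remark}

We end with the positive result. For square-zero ideals, its mechanism is close to the construction of the Gauss--Manin connection in \cite{PVV}.

\begin{proposition}\label{prop:positive}
Let $D$ be a commutative ring, $I\subseteq D$ an ideal with $I^p=0$, and $\bar D=(D/I)\otimes^{\mathbb L}_{\Z}\Fp$. There is a localizing invariant $\HP^{\mathrm{cris}}(-/D)$ of DG-categories over $\bar D$, with values in $p$-complete $D$-modules, and an equivalence
\[ \HP^{\mathrm{cris}}(\cC\otimes_D\bar D/D)\simeq\HP^{\poly}(\cC/D)^\wedge_p \]
which is natural in DG-categories $\cC$ over $D$.
\end{proposition}

\begin{proof}
We first factor the $\mathbb E_\infty$-map $\varphi_D$ through $\bar D$. By \cite[\S3 and App.~A]{AMMN}, the topological Hochschild homology of a filtered $\mathbb E_\infty$-ring is a filtered $\mathbb E_\infty$-ring, whose cyclotomic Frobenius refines to a filtered $\mathbb E_\infty$-map $\mathrm{Fil}^\bullet\to(\mathrm{Fil}^{p\bullet})^{tC_p}$. Apply this to the $I$-adic filtration on $D$, and compose with the filtered maps $D\to\THH(D)$ and $\THH(D)\to D$. We get a map
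\[ I^\bullet\longrightarrow(I^{p\bullet})^{tC_p} \]
of nonnegatively filtered $\mathbb E_\infty$-rings, which is $\varphi_D$ on $\mathrm{Fil}^0$. The target has $\mathrm{Fil}^1=0$, so passing to $\mathrm{gr}^0$ factors $\varphi_D$ through $D/I$.

Next, by \cite[\S6]{Mao}, there is an equivalence $\THH(\Fp)^{tC_p}\simeq\Z^{tC_p}$ of $\mathbb E_\infty$-$\THH(\Z)^{tC_p}$-algebras. Hence $\varphi_{\Z}$ factors through $\Fp$. View $D^{tC_p}$ as a $\Z$-algebra via $\varphi_D$. It then receives $\Z$-algebra maps from $D/I$ and from $\Fp$, and thus from $\bar D$.

By \cite[Prop~IV.2.2]{NS}, the equivariant map $\THH(D)\to D^{tC_p}$ now factors through $\THH(\bar D)$. For a DG-category $\bar\cC$ over $\bar D$, we define
\[ \HP^{\mathrm{cris}}(\bar\cC/D)=\Big(\big(\THH(\bar\cC)\otimes_{\THH(\bar D)}D^{tC_p}\big)^{h(\T/C_p)}\Big)^\wedge_p. \]
Since $\THH(\cC\otimes_D\bar D)\simeq\THH(\cC)\otimes_{\THH(D)}\THH(\bar D)$, the comparison follows from \eqref{eq:Mao}.
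\end{proof}

\begin{remark}
The last step applies to any factorization of the Tate-valued Frobenius. By Theorem~\ref{thm:proj}, the $\mathbb E_\infty$-map $\varphi_{\bar B}\colon\bar B\to\bar B^{tC_p}$ therefore does not factor through $\Fp$, although the ordinary Frobenius of $\bar B$ does.
\end{remark}

\end{document}
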